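\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Sharp termination bounds for the Haar basis]{Sharp Termination Bounds for Greedy Algorithms with Respect to the Haar Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{greedy algorithms; Banach spaces; Haar basis.}

\begin{abstract}
We determine the worst-case order of the number of steps taken by the $X$-Greedy Algorithm and the Dual Greedy Algorithm for finite Haar dictionaries in $L_p[0,1]$ ($1<p<\infty$, $p\ne2$). It is $m^2$ for the initial segment of length $m$, and $2^m$ for the worst set of $m$ Haar functions. We also sharpen the termination theorem of Dilworth, Odell, Schlumprecht and Zs\'ak for strictly monotone bases with Property P, and show that Property P cannot be omitted.
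\end{abstract}
\maketitle

\section{Introduction}

The Pure Greedy Algorithm converges for every dictionary in a Hilbert space, by a theorem of Jones \cite{J}. Its most direct extensions to Banach spaces are the \textit{$X$-Greedy Algorithm} (XGA) and the \textit{Dual Greedy Algorithm} (DGA); see \cite{T2}. Ganichev and Kalton \cite{GK} proved that the DGA converges in $L_p[0,1]$ ($1<p<\infty$). For $1<p<2$, Livshits \cite{L2} obtained nearly optimal rates of convergence for the XGA with respect to the Haar basis; see also \cite{L1}. (We have not had access to the full text of these two papers.)

When $p\ne2$, a greedy step usually alters a Haar coefficient without removing it, so the same function may be selected many times. Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ} showed that for an initial segment of the Haar basis the number of steps is nevertheless bounded independently of the initial vector. Their main result \cite[Theorem 3.6]{DOSZ} applies to a strictly monotone basis of length $m$ which has \textit{Property P} with constant $\zeta$, and to any algorithm which reduces the norm by a factor $\gamma<1$ at each step. It gives the bound
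\begin{equation}\label{eq:old}
(2^m-1)\Bigl(1+\Bigl\lfloor\frac{\ln(2m(1+\zeta)^m/\zeta)}{\ln(1/\gamma)}\Bigr\rfloor\Bigr).
\end{equation}
For $m$ arbitrary Haar functions and $p>2$ they state the bound $O(2^mm\ln m)$, and they leave the case $1<p<2$ open \cite[Theorem 4.4, Remark 4.5]{DOSZ}.

\begin{problem} How many steps do the algorithms really take? \end{problem}

For a finite set $A\subset\{0,1,2,\dots\}$, let $\mathcal D_A=(h_i^{(p)})_{i\in A}$ be the corresponding part of the normalized Haar basis of $L_p[0,1]$. For a given algorithm, let $N_p(A)$ be the largest number of steps that it can take with dictionary $\mathcal D_A$ and an initial vector in $\spn\mathcal D_A$.

\begin{theorem}\label{thm:intro}
Let $1<p<\infty$, $p\ne2$. There are constants $c,C>0$, depending only on $p$, such that for both the XGA and the DGA, and for all $m\ge1$,
\[
cm^2\le N_p(\{0,\dots,m\})\le Cm^2
\]
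and
\[
c\,2^m\le\max_{\card A=m}N_p(A)\le C\,2^m .
\]
\end{theorem}

The upper bounds extend to the weak versions of the algorithms, and the lower bounds hold however ties are broken. For $p=2$ one has $N_2(A)=\card A$ by orthogonality.

In the general setting we remove a factor of order $m$ from \eqref{eq:old}. For spaces with a modulus of smoothness of power type we also remove the dependence on $\gamma$, and the resulting bound $C2^m$ has optimal order. Finally, we show that without Property P there may be no uniform bound even in dimension three. This answers \cite[Problem 3.4]{DOSZ}.

Section~\ref{sec:def} fixes the notation. The upper bounds are proved in Section~\ref{sec:main} and the lower bounds in Section~\ref{sec:sharp}. The three-dimensional example is in Section~\ref{sec:further}.

\section{Definitions and Notation}\label{sec:def}

Let $X$ be a smooth finite-dimensional real Banach space, and let $F_x$ be the norming functional of $x\ne0$. The dictionary is a normalized basis $(e_i)_{i=1}^m$. A \textit{step at $e_i$} replaces the coefficient $a_i$ of the residual $x=\sum a_je_j$ by a value which minimizes the norm. A \textit{run} is a sequence of residuals $x_0,x_1,\dots$ obtained by such steps, and it \textit{terminates} when the residual is zero.

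Let $0<\tau\le1$. The \textit{Weak $X$-Greedy Algorithm} (WXGA) selects any $e_i$ for which the decrease of the norm is at least $\tau$ times the largest possible decrease. The \textit{Weak Dual Greedy Algorithm} (WDGA) selects any $e_i$ with $|F_x(e_i)|\ge\tau\max_j|F_x(e_j)|$. For $\tau=1$ these are the XGA and the DGA. An algorithm is \textit{norm-reducing with constant} $\gamma\in(0,1)$ if always $\|x_{n+1}\|\le\gamma\|x_n\|$.

Suppose that the modulus of smoothness satisfies $\rho_X(t)\le Lt^s$ for $t>0$, where $1<s\le2$, and put $s'=s/(s-1)$. For unit vectors $x,e$ and $t>0$,
\[
\|x-te\|\le2+2Lt^s-\|x+te\|\le1-tF_x(e)+2Lt^s .
\]
Optimizing in $t$ gives the standard estimate for the WXGA and the WDGA,
\begin{equation}\label{eq:smooth}
\|x_{n+1}\|\le\bigl(1-c\max_i|F_{x_n}(e_i)|^{s'}\bigr)\|x_n\|,\qquad c=c(L,s,\tau)>0.
\end{equation}
Subspaces of $L_p[0,1]$ satisfy the hypothesis with $s=\min(p,2)$ and $L=L(p)$ \cite[p.~63]{LT}.

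The basis is \textit{strictly monotone} if $\|\sum_{i\le k}a_ie_i\|<\|\sum_{i\le m}a_ie_i\|$ whenever the two sums differ. In this case $|a_i|\le2\|x\|$ for all $i$. Following \cite{DOSZ}, such a basis has \textit{Property P with constant $\zeta>0$} if, after any step at $e_i$,
\[
|a_i|\le\zeta\sum_{j>i}|a_j| .
\]

For a dyadic interval $I\subseteq[0,1)$, let $h_I$ be $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Put $h_0=1$, $h_{2^n+k}=h_{[k2^{-n},(k+1)2^{-n})}$ for $0\le k<2^n$, and $h_i^{(p)}=h_i/\|h_i\|_p$. Every finite subsequence is strictly monotone in $L_p[0,1]$. We write $q=p/(p-1)$ and $\psi(u)=|u|^{p-1}\operatorname{sgn}u$, so that $F_x$ is a positive multiple of $\psi(x)$.

The coefficients of $x$ with respect to the unnormalized functions $h_0,h_1,h_I$ are denoted by $\lambda_0,\lambda_1,\lambda_I$. On $I$ we have $x=M+\lambda_Ih_I+y$, where $M$ is the \textit{mean} of $x$ on $I$ and $y=\sum_{J\subsetneq I}\lambda_Jh_J$ is the \textit{tail} at $I$. The tail at $h_0$ is $y=x-\lambda_0$. A step at $h_I$, respectively at $h_0$, replaces the coefficient by the solution $t$ of
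\begin{equation}\label{eq:step}
\int_I\psi(M+th_I+y)h_I=0,\qquad\text{respectively}\qquad\int_0^1\psi(t+y)=0 .
\end{equation}
The left sides increase strictly with $t$. Hence $t$ is unique, and it is a continuous homogeneous function of the other coefficients.

The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ denotes a two-sided estimate with constants depending only on $p$.

\section{Main Results}\label{sec:main}

We begin with a counting lemma. Its geometric weights are suggested by the interval partitions of \cite{DOSZ}, but we apply them on a tree.

Let the basis be indexed by a finite rooted tree in which every node has at most two children. Write $|i|$ for the depth of $i$, the root having depth $0$, and $j\succ i$ if $j$ is a proper descendant of $i$. Consider a finite part of a run, and assume that after any step at $e_i$,
\begin{equation}\label{eq:treeP}
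|a_i|\le\zeta\sum_{j\succ i}|a_j| .
\end{equation}
Put $K=2+2\zeta$ and, with $\max\emptyset=0$,
\[
U_i=\max_{j\succ i}K^{|j|-|i|}|a_j|,\qquad V_i=\max(|a_i|,U_i).
\]
Call $i$ a \textit{leader} of the residual if $|a_i|>U_i$. Let $\Lambda_i$ be the set of values taken by $|a_i|$ at the times when $i$ is a leader.

\begin{lemma}\label{lem:leaders}
\textup{(a)} If $V_i\ne0$, then $V_i=K^{|j|-|i|}|a_j|$ for some leader $j\succeq i$.

\textup{(b)} If there are at most $k$ generations below $i$, then $\card\Lambda_i\le4^k$. If, moreover, the tree is a chain, then $\card\Lambda_i\le2^k$.
\end{lemma}

\begin{proof}
For (a), take a deepest $j\succeq i$ at which the maximum defining $V_i$ is attained.

For (b), note that after a step at $e_i$,
\[
|a_i|\le\zeta U_i\sum_{l\ge1}(2/K)^l=U_i .
\]
Also, $U_i$ is $K$ times the maximum of $V_j$ over the children $j$ of $i$. By induction from the leaves, $U_i$ and $V_i$ never increase during the run.

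Suppose that $i$ is a leader at two times, with different values of $|a_i|$. There is a step at $e_i$ between these times, and just after the last such step $|a_i|\le U_i$. So $U_i$ decreases strictly between the two times. Consequently $\card\Lambda_i-1$ is at most the number of nonzero values of $U_i$. By (a), applied to the children of $i$, each of these values has the form $K^{|j|-|i|}v$ with $j\succ i$ and $v\in\Lambda_j$. Thus
\[
\card\Lambda_i\le1+\sum_{j\succ i}\card\Lambda_j .
\]
Now use induction on $k$, together with $1+\sum_{l=1}^k2^l4^{k-l}\le4^k$ and $1+\sum_{l=1}^k2^{k-l}=2^k$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $(e_i)_{i=1}^m$ be a normalized strictly monotone basis of $X$ which has Property P with constant $\zeta$.

\textup{(a)} An algorithm which is norm-reducing with constant $\gamma$ terminates in at most
\[
2^m\Bigl(1+\frac{\ln(8(1+\zeta)^2)}{\ln(1/\gamma)}\Bigr)
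\]
steps.

\textup{(b)} If $\rho_X(t)\le Lt^s$ with $1<s\le 2$, then the WXGA and the WDGA terminate in at most $C2^m$ steps, where $C$ depends only on $\zeta,L,s,\tau$.
\end{theorem}

\begin{proof}
Regard $1,\dots,m$ as a chain with root $1$. To each nonzero residual $x$ assign a pair $(j,v)$, where $j$ is a leader with $V_1=K^{j-1}|a_j|$ and $v=|a_j|$. By Lemma~\ref{lem:leaders}, at most $2^{m-j}$ pairs have first entry $j$. Since $|a_i|\le K^{j-i}v$ for all $i$, we have
\begin{equation}\label{eq:window}
v/2\le\|x\|\le K^jv .
\end{equation}
In case (a), therefore, the pair $(j,v)$ is assigned to at most $1+\ln(2K^j)/\ln(1/\gamma)$ residuals. Summing over the pairs, and using $\sum_{j\ge1}2^{-j}=1$ and $\sum_{j\ge1}j2^{-j}=2$, we obtain (a).

For (b), note that $\sum_i|a_i|\le2j\|x\|+v\le(2j+2)\|x\|$. Since $F_x(x)=\|x\|$, this gives $\max_i|F_x(e_i)|\ge1/(2j+2)$. By \eqref{eq:smooth} and \eqref{eq:window}, the pair $(j,v)$ is assigned to at most $Cj^{1+s'}$ residuals. Finally, $\sum_j2^{m-j}j^{1+s'}\le C2^m$.
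\end{proof}

We arrange the Haar basis in its usual tree: $0$ has the single child $1$, and $i\ge1$ has the children $2i$ and $2i+1$. For $p>2$ the next lemma is essentially \cite[Proposition 4.2]{DOSZ}.

\begin{lemma}\label{lem:P}
Let $1<p<\infty$. There exists $\zeta=\zeta(p)$ such that, after a step at $h_i^{(p)}$, its coefficient is at most $\zeta\|y\|_p$ in modulus, where $y$ is the tail. In particular \eqref{eq:treeP} holds, and every $\mathcal D_A$ has Property P with constant $\zeta$.
\end{lemma}

\begin{proof}
We have $|\psi(u+z)-\psi(u)|\asymp|z|(|u|+|z|)^{p-2}$, and the right side increases with $|z|$. Hence, for $u,z\in\R$ and $R\ge1$,
\begin{align*}
|\psi(u+z)-\psi(u)|&\le C(1+|z|)^p(1+|u|)^{p-2},\\
|\psi(u\pm R)-\psi(u)|&\ge cR^{\min(1,p-1)}(1+|u|)^{p-2}.
\end{align*}
So there exists $R=R(p)$ such that
\begin{equation}\label{eq:shift}
\psi(u-R\|Y\|_p)\le\mathbb E\,\psi(u+Y)\le\psi(u+R\|Y\|_p)
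\end{equation}
for all $u\in\R$ and all random variables $Y$ with $\|Y\|_p=1$. By homogeneity this holds for all $Y\in L_p$.

The first equation in \eqref{eq:step} says that the average of $\psi(M+t+y)$ over the left half of $I$ equals the average of $\psi(M-t+y)$ over the right half. Applying \eqref{eq:shift} to both halves gives $|t|\le R(2/|I|)^{1/p}\|y\|_p$. The second equation gives $|t|\le R\|y\|_p$. Thus $\zeta=2R$ works.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $1<p<\infty$. For the WXGA and the WDGA there exists $C=C(p,\tau)$ such that $N_p(A)\le C2^{\card A}$ for all finite $A$, and $N_p(\{0,\dots,m\})\le Cm^2$ for all $m\ge1$.
\end{theorem}

\begin{proof}
The first bound follows from Theorem~\ref{thm:general}(b) and Lemma~\ref{lem:P}.

For the second, let $D=1+\lfloor\log_2m\rfloor$ be the depth of the tree $\{0,\dots,m\}$. There are at most $2^k$ nodes of depth $k$, so Lemma~\ref{lem:leaders} gives
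\begin{equation}\label{eq:level}
\sum_{|j|=k}\card\Lambda_j\le2^k4^{D-k}\le4m^22^{-k}.
\end{equation}

Let $x=x_n=\sum a_ih_i^{(p)}$ be a nonzero residual. Call a leader $j$ \textit{large} if $|a_j|\ge(4K)^{-|j|-1}\|x\|_p$. Let $B$ consist of the large leaders and their ancestors. If $i\notin B$ and $a_i\ne0$, then by Lemma~\ref{lem:leaders}(a) we have $|a_i|\le K^{|j|-|i|}|a_j|$ for a leader $j\succeq i$ which is not large. Summing first over the nodes $i\preceq j$ and then over $j$, we get
\[
\sum_{i\notin B}|a_i|\le\sum_{k\ge0}2^k\cdot2K^k(4K)^{-k-1}\|x\|_p\le\tfrac12\|x\|_p .
\]
On the other hand, for suitable signs,
\[
\sum_{i\in B}|a_i|\le\|x\|_p\Bigl\|\sum_{i\in B}\pm h_i^{(q)}\Bigr\|_q\le C(\card B)^{1/q}\|x\|_p .
\]
The last inequality is the well-known estimate from \cite{T1}. It holds because, at each point, $\sum_{i\in B}|h_i^{(q)}|$ is at most a constant times its largest term.

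Since $F_x(x)=\|x\|_p$, these two estimates show that $B\ne\emptyset$ and that $\max_i|F_x(h_i^{(p)})|\ge c(\card B)^{-1/q}$. By \eqref{eq:smooth},
\[
\delta_n:=\min\Bigl(1,\ln\frac{\|x_n\|_p}{\|x_{n+1}\|_p}\Bigr)\ge c(\card B)^{-\alpha},
\qquad\alpha=\max(1,2/q)<2,
\]
where $\delta_n=1$ if $x_{n+1}=0$.

Let $b_{k,n}\le2^k$ be the number of large leaders of $x_n$ of depth $k$. Then $\card B\le\sum_k(k+1)b_{k,n}\le2\max_k(k+1)^3b_{k,n}$, and so
\begin{equation}\label{eq:charge}
1\le C\sum_{k\ge0}(k+1)^62^{k(\alpha-1)}b_{k,n}\delta_n .
\end{equation}

Fix $j$ of depth $k$ and $v\in\Lambda_j$. Whenever $j$ is a large leader of $x_n$ with $|a_j|=v$, we have $v\le\|x_n\|_p\le(4K)^{k+1}v$. Since the norms decrease, the sum of $\delta_n$ over these times is at most $1+(k+1)\ln(4K)$. By \eqref{eq:level},
\[
\sum_nb_{k,n}\delta_n\le C(k+1)m^22^{-k}.
\]
Summing \eqref{eq:charge} over $n$, we find that the number of nonzero residuals is at most
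\[
Cm^2\sum_{k\ge0}(k+1)^72^{k(\alpha-2)}\le Cm^2.\qedhere
\]
\end{proof}

\section{Sharpness of the Estimates}\label{sec:sharp}

Throughout this section $p\ne2$, and the algorithm is the XGA or the DGA. We shall force it to imitate a binary counter. This is a familiar source of exponential lower bounds, in the spirit of \cite{KM}.

Fix a dyadic interval $Q$ and integers $d\ge1$ and $1\le L\le2^d$, and put $N=L2^d$. Let $E_0,E_1,\dots$ be the dyadic subintervals of $Q$ of length $2^{-d}|Q|$, listed from left to right. For $n\ge0$, let $j(n)$ be the largest $j\le d$ such that $2^j$ divides $n$. For $0\le n<N$, let $J_n$ be the dyadic interval of length $2^{-j(n)}|Q|$ which contains $E_{\lfloor n/2^d\rfloor}$.

\begin{proposition}\label{prop:lower}
There exist a dyadic interval $Q$ and a set $G$ of at most five Haar functions, both depending only on $p$, with the following property. For all $d,L$ as above, if $\mathcal D_A$ contains (after normalization) $G$ and all the $h_{J_n}$, then for some initial vector in $\spn\mathcal D_A$ every run takes at least $N$ steps.
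\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:intro}, assuming Proposition~\ref{prop:lower}]
The upper bounds are in Theorem~\ref{thm:upper}. If $L=2^d$, then $N=4^d$ and all the required functions have index at most $C2^d$. If $L=1$, then $N=2^d$ and at most $d+6$ functions are required. In each case choose $d$ as large as $m$ allows. Bounded values of $m$ are covered by decreasing $c$.
\end{proof}

We first identify three situations in which the selection is under control.

\begin{lemma}\label{lem:select}
Let $z\ne0$ belong to $\spn\mathcal D_A$, where $0,1\in A$.

\textup{(a)} There exists $\eta=\eta(p)\in(0,1/2)$ such that, if $i\in A$ and $\|z-th_i\|_p\le\eta\|th_i\|_p$ for some $t$, then $h_i$ is selected. In this case we say that $h_i$ \emph{dominates} $z$.

\textup{(b)} If $z\in\spn(h_0,h_1)$, then $h_0$ or $h_1$ is selected.

\textup{(c)} If $z=\lambda_0+\lambda_1h_1+bh_J$, with $b\ne0$ and $J\subset[0,1/2)$, then $h_0$, $h_1$ or $h_J$ is selected.
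\end{lemma}

\begin{proof}
(a) The norming functional of $h_i$ vanishes on all other Haar functions. So a step at any of them leaves norm at least $(1-\eta)\|th_i\|_p$, whereas a step at $h_i$ leaves at most $\eta\|th_i\|_p$. This settles the XGA. For the DGA, use the uniform continuity of $x\mapsto F_x$ on the unit sphere of $L_p[0,1]$.

A selected function $h$ must satisfy $\int\psi(z)h\ne0$. This proves (b). In (c) it leaves only the functions $h_I$ with $J\subsetneq I\subseteq[0,1/2)$ to be excluded.

On such an $I$ we have $z=M+bh_J$. A step at $h_J$ makes $z$ constant on $I$, while a step at $h_I$ leaves it nonconstant with the same mean. By strict convexity the XGA prefers $h_J$. So does the DGA, because $\psi(M)$ lies between $\psi(M-b)$ and $\psi(M+b)$, and hence
\[
\frac{|J|}{|I|^{1/p}}\Bigl|\frac{\psi(M+b)+\psi(M-b)}2-\psi(M)\Bigr|
<\frac{|J|}{|J|^{1/p}}\frac{|\psi(M+b)-\psi(M-b)|}2.\qedhere
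\]
\end{proof}

Our initial vectors depend on a parameter $\eps\to0^+$, with $A$ fixed. Take any sequence of values of $\eps$ tending to zero, and any run for each value. By Theorem~\ref{thm:upper}, we may pass to a subsequence along which all the runs make the same selections. It suffices to show that these runs have at least $N$ steps.

A scalar or vector $z=z(\eps)$ has \textit{order} $v$ if $\eps^{-v}z$ tends to a nonzero limit $\bar z$, its \textit{leading part}. Zero has order $\infty$. Thus a smaller order means a larger quantity. By continuity and homogeneity, the function selected for a residual $x$ is an admissible selection for $\bar x$. Likewise, if the unchanged part of $x$ has order $v$, then $\eps^{-v}$ times the new coefficient converges to the coefficient computed from the leading part of that unchanged part.

Apart from $h_0$ and $h_1$, all functions with nonzero coefficients will be supported in $[0,1/2)$. Multiplication by $h_1$ is an isometry which fixes these functions, interchanges $h_0$ and $h_1$, and preserves the dictionary up to signs. We may therefore interchange the roles of $h_0$ and $h_1$ at any stage.

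\begin{lemma}\label{lem:reflect}
Suppose that, at a step at $h_I$, the mean $M$ has order $u$, and the tail $y$ has finite order $v>u$. Suppose also that $\bar y$ is supported in one half of $I$. Then the new coefficient has order $2v-u$ and leading part
\[
\frac{2-p}{2|I|\bar M}\int_I\bar y^2h_I .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}, the new coefficient $t$ is $O(\eps^v)$. We have $\int_Iy=\int_Iyh_I=0$, so Taylor expansion of \eqref{eq:step} about $M$ gives
\[
0=t|I|+\frac{p-2}{2M}\int_Iy^2h_I+O(\eps^{3v-2u}).\qedhere
\]
\end{proof}

Let $w_0<\dots<w_{N-1}$ and $\mu_0,\dots,\mu_{N-1}$ be real numbers such that
\begin{equation}\label{eq:timing}
w_{n+2g}=2w_{n+g}-\mu_n\qquad(j(n)<d,\ g=2^{j(n)},\ n+2g<N).
\end{equation}
We say that \textit{the counter is in state $n$} if, for each dyadic $I\subseteq Q$, the coefficient $\lambda_I$ has order $w_k$, where $k$ is the least index with $k\ge n$ and $J_k=I$. If there is no such index, we require $\lambda_I=0$.

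\begin{lemma}\label{lem:counter}
Suppose that the counter is in state $n$. Then the tail at $J_n$ has order greater than $\mu_n$. If the mean on $J_n$ has order $\mu_n$, then a step at $h_{J_n}$ puts the counter in state $n+1$.
\end{lemma}

\begin{proof}
If no $k>n$ satisfies $J_k\subseteq J_n$, then the tail is zero, and so is the new coefficient.

Otherwise $j(n)<d$. Put $g=2^{j(n)}$. Then $j(n+g)>j(n)=j(n+2g)$, while $j(k)<j(n)$ for all other $k$ with $n<k<n+2g$. In particular, any $k>n$ with $J_k\subseteq J_n$ satisfies $k\ge n+g$. Since the $E_l$ are listed from left to right, it follows that $J_{n+g}\subsetneq J_n$. There is no multiple of $2^d$ in $(n+g,n+2g]$, so $n+2g<N$ and $J_{n+2g}=J_n$.

Thus the tail has order $w_{n+g}$, and its leading part is a multiple of $h_{J_{n+g}}$. By \eqref{eq:timing}, $w_{n+g}>\mu_n$. By Lemma~\ref{lem:reflect}, the new coefficient has order $w_{n+2g}$.
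\end{proof}

It remains to supply a mean of the right order before each step of the counter. This is the purpose of the functions in $G$. We use one construction for $2<p\le3$ and another for the remaining exponents.

\begin{lemma}\label{lem:cancel}
Let $p>2$, and let $J$ be contained in the left half of $I$. Suppose that $\lambda_J$ and $\lambda_I$ have finite orders $v<u$, respectively, and that all other coefficients except $\lambda_0$ have order greater than $u$. Suppose also that the tail $y$ at $J$ has order greater than $\mu=v+(p-1)(u-v)$. Then, after a step at $h_0$, we have $\lambda_0/\lambda_I\to-1$, and the mean on $J$ has order $\mu$.
\end{lemma}

\begin{proof}
Choose the constant term so that the mean on $J$ is $\xi\eps^\mu$, with $\xi\in\R$ fixed. The resulting function $x$ equals $\xi\eps^\mu+\lambda_Jh_J+y$ on $J$. Since $\mu>u$, it equals $\lambda_I(h_I-1)+o(\eps^u)$ off $J$. As $(p-2)v+\mu=(p-1)u$, we obtain
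\[
\eps^{-(p-1)u}\int_0^1\psi(x)\longrightarrow(p-1)|J||\bar\lambda_J|^{p-2}\xi+\psi(\bar\lambda_I)\int_0^1\psi(h_I-1).
\]
The limit is a strictly increasing affine function of $\xi$ with a zero $\xi_0\ne0$. By monotonicity in \eqref{eq:step}, the mean on $J$ after the step is $(\xi_0+o(1))\eps^\mu$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for $2<p\le3$]
Put $\theta=p-2$. If $p<3$, let $s=1$ and $D_n=(p-1)\theta^n$. If $p=3$, let $s=2$ and $D_n=4(N-n)$. In both cases $D_n-D_{n+1}=\delta\theta^n$ for some $\delta>0$.

Put $\beta_d=1$, and define $\beta_0,\dots,\beta_{d-1}>0$ recursively by
\begin{equation}\label{eq:beta}
(\theta+\theta^{2g})\beta_j=\delta\Bigl(\sum_{i=0}^{g-1}\theta^i\Bigr)^2+2(1-\theta^g)\sum_{i=1}^{g-1}\beta_{j(i)}\theta^i,\qquad g=2^j .
\end{equation}
Set $\kappa_n=\beta_{j(n)}\theta^n$, $w_0=0$, and
\[
w_{n+1}=w_n+\kappa_n+D_n+\kappa_{n+1},\qquad\mu_n=w_n+(p-1)\kappa_n .
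\]
For $n,g$ as in \eqref{eq:timing}, the difference $2w_{n+g}-\mu_n-w_{n+2g}$ equals
\[
\sum_{i=0}^{g-1}(D_{n+i}-D_{n+g+i})+2\sum_{i=1}^{g-1}(\kappa_{n+i}-\kappa_{n+g+i})-\theta\kappa_n-\kappa_{n+2g}.
\]
This vanishes by \eqref{eq:beta}, because $j(n+i)=j(n+g+i)=j(i)$ for $0<i<g$. So \eqref{eq:timing} holds.

Choose dyadic intervals $[0,1)=B_0\supsetneq B_1\supsetneq\dots\supsetneq B_s\supsetneq Q$, all with left endpoint $0$, such that $|B_1|\le\eta^p$. Let $G=\{h_0,h_{B_0},\dots,h_{B_s}\}$.

We say that \textit{round $n$ begins} when the following conditions hold. The counter is in state $n$, $\lambda_0$ has order less than $w_n$, and $\lambda_{B_i}$ has order $u_i$, where $u_s=w_n+\kappa_n$ and
\[
u_0-u_1=\theta^n,\qquad u_1-u_2=2(N-n)\quad\text{(the latter only if $p=3$)}.
\]
All remaining coefficients vanish. We choose the initial vector so that round $0$ begins.

Suppose that round $n<N-1$ begins. Put $f_0=u_0$ and $f_i=u_i+(p-1)(u_{i-1}-u_i)$ for $1\le i\le s$. Then
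\begin{equation}\label{eq:gaps}
\begin{gathered}
f_s=u_s+D_n=w_{n+1}-\kappa_{n+1},\qquad f_1-f_0=\theta^{n+1},\\
f_2-f_1=2(N-n-1)\quad\text{if $p=3$}.
\end{gathered}
\end{equation}
In particular, all the $u_i$ and $f_i$ are less than $w_{n+1}$.

First $h_0$ is selected. By Lemma~\ref{lem:cancel}, with $J=J_n$ and $I=B_s$, we then have $\lambda_0/\lambda_{B_s}\to-1$, and the mean on $J_n$ has order $\mu_n$. Next $h_{J_n}$ is selected, and the counter passes to state $n+1$.

Now the following happens for $i=s,\dots,1$ in turn. The leading part of the residual is a multiple of $h_{B_i}-1$. It is dominated by $h_0$, so $h_0$ is selected. The tail at $B_i$ has order $w_{n+1}>f_i$. Hence Lemma~\ref{lem:cancel}, with $J=B_i$ and $I=B_{i-1}$, gives $\lambda_0/\lambda_{B_{i-1}}\to-1$ and a mean of order $f_i$ on $B_i$. Then $h_{B_i}$ is selected, and by Lemma~\ref{lem:reflect} its coefficient acquires order $2w_{n+1}-f_i$.

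After this, $\lambda_0$ and $\lambda_1=\lambda_{B_0}$ have order $f_0$, and all other coefficients have order at least $w_{n+1}$. By Lemma~\ref{lem:select}(b) and symmetry, we may suppose that $h_1$ is selected. Its coefficient acquires order $2w_{n+1}-f_0$. By \eqref{eq:gaps}, round $n+1$ now begins.

Thus round $N-1$ begins, with a nonzero residual, and the run has at least $N$ steps.
\end{proof}

For the other exponents we use a group of coefficients which reproduces its own shape through Lemma~\ref{lem:reflect}.

\begin{definition}\label{def:mirror}
A \textit{mirror} consists of dyadic intervals $[0,1/2)\supseteq B_1\supsetneq\dots\supsetneq B_s$ with left endpoint $0$, and a nonempty set $\mathcal S\subset\spn(h_{B_i})_{i=1}^s$, closed under multiplication by nonzero scalars. For each $z\in\mathcal S$, with $t$ defined by $\int_0^1\psi(t+z)=0$, we require the following.
\begin{itemize}
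\item[(i)] All $s+1$ coefficients of $t+z$ are nonzero. A finite sequence of steps leads from $t+z$ to a nonzero constant. Each step is at one of $h_0,h_{B_1},\dots,h_{B_s}$ which dominates the current vector.
\item[(ii)] The only steps which produce a zero coefficient are the last steps at $h_{B_s},\dots,h_{B_1}$, and these occur in that order.
\item[(iii)] The mean $M_i$ on $B_i$ at the last step at $h_{B_i}$ is nonzero, and
\[
z':=\sum_{i=1}^s\frac{h_{B_i}}{|B_i|M_i}\in\mathcal S .
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:mirror1}
If $p>3$, there is a mirror with $s=2$.
\end{lemma}

\begin{proof}
For large $R$, choose $\alpha=|B_1|\asymp R^{-(p-1)(p-3)}$ and $\beta=|B_2|\asymp\alpha R^{2-p}$. For $\xi>0$, put
\[
\sigma=\xi R^{3-p},\qquad\rho=\frac{\alpha\sigma}{\beta(1-\sigma)},\qquad
H(\xi)=\int_0^1\psi(-\sigma+h_{B_1}\pm\rho h_{B_2}).
\]
The sign does not affect $H$. If $\xi$ stays in a compact subinterval of $(0,\infty)$ and $R$ is large, then $\rho\asymp\xi R$ and
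\[
H(\xi)=-(1-\alpha)\sigma^{p-1}+\frac\beta2\bigl((\rho+1-\sigma)^{p-1}-(\rho-1+\sigma)^{p-1}\bigr)+O(\alpha\sigma+\beta).
\]
The first two terms have moduli $\asymp\alpha\xi^{p-1}$ and $\asymp\alpha\xi^{p-2}$, and the last is $o(\alpha)$. So there are $0<\xi_1<\xi_2$, depending only on $p$, such that $H(\xi_1)>0>H(\xi_2)$ for all large $R$. Choose a zero of $H$ between them, and let $\mathcal S$ consist of the nonzero multiples of $h_{B_1}\pm\rho h_{B_2}$.

As $R\to\infty$, we have $\sigma^p=o(\alpha)$ and $\alpha=o(\beta\rho^p)$. Hence, for large $R$, $h_{B_2}$ dominates $-\sigma+h_{B_1}\pm\rho h_{B_2}$, and $h_{B_1}$ dominates $-\sigma+h_{B_1}$. The two steps leave the constant $-\sigma$, with $M_2=1-\sigma$ and $M_1=-\sigma$. Thus $z'$ is a multiple of $h_{B_1}-\rho h_{B_2}$.
\end{proof}

\begin{lemma}\label{lem:mirror2}
If $1<p<2$, there is a mirror with $s=3$.
\end{lemma}

\begin{proof}
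Put $r=1/(p-1)>1$, so that $q=rp=r+1$. We take $|B_i|\asymp\delta^{\ell_i}$, where $\delta>0$ is small and
\[
(\ell_0,\ell_1,\ell_2,\ell_3)=(0,\ a,\ a+b,\ a+b+c).
\]
The numbers $a,b,c>0$ will depend only on $p$. In this proof the index $0$ refers to $h_0$, and $|B_0|=1$.

We first compute the effect of a step on $t_0+\sum_{j=1}^3t_jh_{B_j}$, where all $t_j\ge0$. For $S,t\ge0$, put
\[
\Delta(S,t)=\psi(S)-\tfrac12\bigl(\psi(S+t)+\psi(S-t)\bigr).
\]
The function $\Delta(1,t)$ increases strictly from $0$ to $1$ and is comparable to $t^2$ near $0$. Therefore $\Delta(S,t)\asymp S^{p-1}\min(1,t/S)^2$ for $S>0$, and $\Delta(0,t)=0$.

For a step with index $i$, let $S_j=\sum_{l<j,\,l\ne i}t_l$. Equation \eqref{eq:step} becomes
\[
\tfrac12\bigl(\psi(S_i+t)-\psi(S_i-t)\bigr)=\sum_{j>i}\frac{|B_j|}{|B_i|}\Delta(S_j+t,t_j).
\]
At $t=0$ the left side does not exceed the right side, so the solution satisfies $t\ge0$. The left side is comparable to $t(S_i+t)^{p-2}$. If $S_j\ge t$, then $\Delta(S_j+t,t_j)\asymp\Delta(S_j,t_j)$. If $S_j<t$, then also $S_i<t$, so both of these quantities are $O(t(S_i+t)^{p-2})$. Such terms can be absorbed in the left side, because $|B_j|/|B_i|\to0$ as $\delta\to0$. Hence
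\[
t(S_i+t)^{p-2}\asymp\sum_{j>i}\frac{|B_j|}{|B_i|}\Delta(S_j,t_j).
\]
Suppose that $t_j\asymp\delta^{v_j}$, and call $v_j$ the \textit{exponent} of $t_j$. Put $m_j=\min\{v_l:l<j,\ l\ne i\}$. Then the new coefficient has exponent
\begin{equation}\label{eq:rule}
\begin{gathered}
\min\{r\sigma,\ \sigma+(1-1/r)m_i\},\qquad\text{where}\\
\sigma=\min_{j>i}\{\ell_j-\ell_i+m_j/r+2(v_j-m_j)_+\}.
\end{gathered}
\end{equation}
Here zero has exponent $\infty$, $\min\emptyset=\infty$, and terms with $m_j=\infty$ are omitted.

The norm of the $j$th term of the vector has exponent $\nu_j=v_j+\ell_j/p$. If one $\nu_j$ is strictly smaller than the others, then the corresponding function dominates for small $\delta$.

We shall choose $e_*,k_*>0$, and let $\mathcal S$ consist of the nonzero multiples of
\[
z=\delta^{-e}h_{B_1}+h_{B_2}+\delta^kh_{B_3},
\]
where $(e,k)$ ranges over a small closed neighbourhood of $(e_*,k_*)$. The neighbourhood is independent of $\delta$, and is so small that the finitely many strict inequalities verified below at its centre hold throughout it.

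By \eqref{eq:rule}, the constant $t$ in Definition~\ref{def:mirror} has exponent
\[
u=r(a+b)+(2r-1)e .
\]
Write $u_*$ for its value at $e=e_*$. Our choices will ensure that
\begin{equation}\label{eq:ku}
k<u<r(c+2k).
\end{equation}
Initially $\nu_1<\nu_2<\min(\nu_0,\nu_3)$. So the first step has index $1$, with $\sigma=\min(b+u/r,\,b+c+2k)=b+u/r$. The second has index $2$, with $\sigma=c+u/r$. After these two steps,
\begin{equation}\label{eq:state}
(v_0,v_1,v_2,v_3)=(u,\ u+b,\ u+c,\ k).
\end{equation}

\textit{Case 1: $r\le5/3$.} Let $b=1$, $e_*=r(a+1)-1$ and $k_*=1-c$. Then $u_*=2r^2(a+1)-2r+1$. Since $2r^2-2r+1<2r$, we can choose $a>0$ so that $1+3r/4<u_*<2r$. This forces $a+1<3/2$, and hence $(a+1)/p<3r/4$. Now choose $0<c<1/q$ so small that
\[
k_*+\ell_3/p<u_*<r(c+2k_*).
\]
Then \eqref{eq:ku} holds, and in \eqref{eq:state} we have $\nu_3<\nu_0<\nu_2<\nu_1$.

The next step removes $h_{B_3}$. It is followed by a step at $h_0$, which gives $v_0=u+1+r(a+1)>\nu_1$. Then $h_{B_2}$ and $h_{B_1}$ are removed, in that order. The exponents of $M_1,M_2,M_3$ are
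\[
u+1+r(a+1),\qquad u+1,\qquad u .
\]

\textit{Case 2: $r>5/3$.} Let
\[
b=\frac25,\quad c=1,\quad e_*=\frac{5r-8}{10r},\quad a=\frac{1+e_*}r,\quad k_*=r(b+1)-1 .
\]
Then $u_*-k_*=2/5$, so \eqref{eq:ku} holds. Since $1/p-b/q>5/8-3/20>2/5$, in \eqref{eq:state} we have $\nu_0<\nu_1<\nu_3<\nu_2$.

The next two steps have indices $0$ and $1$. In both, the minimum defining $\sigma$ in \eqref{eq:rule} is attained at $j=3$. They give
\[
v_0=u+b+r(a+b+1),\qquad v_1=u+1+r(b+1)=v_0-b-e_* .
\]
Now $\nu_3<\nu_2<\nu_1<\nu_0$, where the last inequality follows from $a/p=(1+e_*)/q<b+e_*$. So $h_{B_3}$, $h_{B_2}$ and $h_{B_1}$ are removed, in that order. The exponents of $M_1,M_2,M_3$ are
\[
v_0,\qquad v_1,\qquad u+1 .
\]

In both cases we have found that
\[
\frac{|B_2|M_2}{|B_1|M_1}\asymp\delta^{-e_*},\qquad\frac{|B_2|M_2}{|B_3|M_3}\asymp\delta^{k_*},
\]
uniformly in $(e,k)$. Hence $z'\in\mathcal S$ once $\delta$ is fixed small enough.
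\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for $p<2$ and for $p>3$]
Fix a mirror given by Lemma~\ref{lem:mirror1} or Lemma~\ref{lem:mirror2}. Let $Q$ be the left half of $B_s$, and let $G=\{h_0,h_1,h_{B_1},\dots,h_{B_s}\}$. Take $w_n=\mu_n=2n$, so that \eqref{eq:timing} holds.

We need one observation. If $a,b\ne0$ and $J\subset[0,1/2)$, then
\begin{equation}\label{eq:alive}
\int_0^1\psi(t+ah_1+bh_J)=0\quad\Longrightarrow\quad t\ne0\ \text{ and }\ t+a\ne0 .
\end{equation}
Indeed, at $t=-a$ the integral is $\psi(-2a)/2$. At $t=0$ it is
\[
\frac{|J|}2\bigl(\psi(a+b)+\psi(a-b)-2\psi(a)\bigr).
\]
This vanishes for $b=0$ and, since $p\ne2$, is strictly monotone in $|b|$.

We now say that \textit{round $n$ begins} when the following conditions hold. The counter is in state $n$. Each of $\lambda_0$, $\lambda_1$ and $\lambda_0+\lambda_1$ has order $2n$. The vector $\sum_i\lambda_{B_i}h_{B_i}$ has order $2n+1$ and leading part $z\in\mathcal S$. All remaining coefficients vanish. We choose the initial vector so that round $0$ begins.

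Suppose that round $n<N-1$ begins. By Lemma~\ref{lem:select}(c), one of $h_0,h_1,h_{J_n}$ is selected. By \eqref{eq:alive} and symmetry, a step at $h_0$ or $h_1$ preserves all the conditions above. Since the run terminates, $h_{J_n}$ is eventually selected. At that moment the mean on $J_n$ has order $2n$, so the counter passes to state $n+1$.

By Lemma~\ref{lem:select}(b) and symmetry, we may suppose that $h_1$ is selected next. Its tail has order $2n+1$, so $\lambda_1$ acquires order $2n+2$ by Lemma~\ref{lem:reflect}. Then $h_0$ is selected. The residual now has order $2n+1$ and leading part $t+z$, with $t$ as in Definition~\ref{def:mirror}.

By Lemma~\ref{lem:select}(a), the run follows the steps of that definition. Each of them, other than the last steps at the $h_{B_i}$, produces a coefficient of order $2n+1$ with the prescribed leading part. At the last step at $h_{B_i}$, the mean has order $2n+1$ and leading part $M_i$. The coefficients $\lambda_{B_j}$ with $j>i$ already have order $2n+3$, by downward induction on $i$. So the tail has order $2n+2$, and its leading part is a multiple of $h_{J_{n+1}}$ which does not depend on $i$. By Lemma~\ref{lem:reflect}, $\lambda_{B_i}$ acquires order $2n+3$ and leading part $\omega/(|B_i|M_i)$, where $\omega\ne0$ does not depend on $i$.

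After these steps, $\sum_i\lambda_{B_i}h_{B_i}$ has order $2n+3$ and leading part $\omega z'\in\mathcal S$. The leading part of the residual is a nonzero constant, so $h_0$ is selected. By \eqref{eq:alive}, both $\lambda_0$ and $\lambda_0+\lambda_1$ then have order $2n+2$, and round $n+1$ begins. As before, the run has at least $N$ steps.
\end{proof}

\section{Further Results}\label{sec:further}

For a strictly monotone basis of a smooth finite-dimensional space, every run of the XGA or the DGA terminates \cite[Propositions 3.1 and 3.2]{DOSZ}. We show that these hypotheses alone give no uniform bound.

\begin{proposition}
There is a smooth three-dimensional space with a normalized strictly monotone basis for which the number of steps of the XGA, and of the DGA, is an unbounded function of the initial vector.
\end{proposition}

\begin{proof}
Let
\begin{align*}
P(a,b,c)&=(a^2+c^2)^2+(b^2+c^2)^2-abc^2\\
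&=a^4+b^4+2c^4+c^2(2a^2-ab+2b^2).
\end{align*}
For a direction $(\xi_1,\xi_2,\xi_3)$, put $W=c^2(\xi_1^2+\xi_2^2)+(a^2+b^2)\xi_3^2$. In this direction the second derivative of the sum of the two squares is at least $4W$. The second derivative of $abc^2$ is
\[
2c^2\xi_1\xi_2+4bc\,\xi_1\xi_3+4ac\,\xi_2\xi_3+2ab\,\xi_3^2,
\]
which is at most $3W$ in modulus. So $P$ is convex, and $P^{1/4}$ is a smooth norm on $\R^3$. The second formula for $P$ shows that the unit vector basis, which we normalize, is strictly monotone.

The norming functionals of $e_1$ and $e_2$ are the first two coordinate functionals. As in Lemma~\ref{lem:select}(a), both algorithms therefore select $e_i$ ($i=1,2$) whenever $x/\|x\|$ is close enough to $e_i$. When $c=1$, a step at $e_1$ replaces $a$ by the solution of $4a^3+4a=b$. A step at $e_2$ acts symmetrically.

Take $u_0$ large and put $u_{k+1}=4u_k^3+4u_k$. The initial vector $(u_{n+1},u_n,1)$ is then followed by $(u_{n-1},u_n,1)$, $(u_{n-1},u_{n-2},1)$, and so on, for at least $n$ steps.
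\end{proof}

\begin{remark}
A function in $\spn(h_i)_{i=0}^m$ is constant on the support of each $h_j$ with $j>m$, so no such $h_j$ is ever selected. Hence the order $m^2$ in Theorem~\ref{thm:intro} is unchanged if the dictionary is the whole Haar basis and only the initial vector is required to lie in $\spn(h_i)_{i=0}^m$.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:intro} and Lemma~\ref{lem:P}, the order $2^m$ in Theorem~\ref{thm:general}(b) is optimal. The norm-reducing constant in these examples depends on $m$. We do not know whether $2^m$ is also optimal in Theorem~\ref{thm:general}(a) when $\gamma$ is held fixed.
\end{remark}

\end{document}
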